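\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\eps}{\varepsilon}

\title{A signature criterion for the Lefschetz\\ and Hodge-Riemann theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed form on a compact K\"ahler manifold, we deduce the mixed Lefschetz and Hodge-Riemann theorems from one pointwise count of eigenvalues. Under an ellipticity condition, the count is needed only on a dense set. This strengthens a theorem of Dinh and Nguy\^en and solves one of their problems. We also show that the forms satisfying the pointwise Hodge-Riemann relations in all bidegrees are stable under wedge-product.
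\end{abstract}

\noindent
{\bf Classification AMS 2020}: 32Q15, 14C30, 58A14, 15A75.

\section{Introduction}\label{s:intro}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$. Fix integers $p,q\geq 0$ with $k:=n-p-q\geq 0$ and a smooth closed real $(k,k)$-form $\Omega$ on $X$. This form induces a Hermitian form on the Hodge group $H^{p,q}(X,\C)$, namely
$$Q(\{\alpha\},\{\beta\}):=\eps_{p,q}\int_X\alpha\wedge\overline\beta\wedge\Omega,
\qquad \eps_{p,q}:=i^{q-p}(-1)^{\frac{(p+q)(p+q+1)}{2}}.$$
Given a K\"ahler form $\omega$, a class in $H^{p,q}(X,\C)$ is {\it primitive} if its product with $\{\Omega\wedge\omega\}$ is zero. We consider the following three properties of $\{\Omega\}$, for the bidegree $(p,q)$ and with respect to $\omega$.
\begin{itemize}
\item {\it Hodge-Riemann theorem}: $Q$ is positive-definite on the primitive classes.
\item {\it Hard Lefschetz theorem}: the product with $\{\Omega\}$ maps $H^{p,q}(X,\C)$ bijectively onto $H^{n-q,n-p}(X,\C)$.
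\item {\it Lefschetz decomposition}: $H^{p,q}(X,\C)$ is the $Q$-orthogonal direct sum of the primitive subspace and $\{\omega\}\smile H^{p-1,q-1}(X,\C)$.
\end{itemize}
They are classical for $\Omega=\omega^k$, see Voisin \cite{Voisin}. For a product of K\"ahler forms, they are due to Timorin \cite{Timorin} in the linear case and to Dinh-Nguy\^en \cite{DN06} in general, see also Cattani \cite{Cattani}.

In \cite{DN}, Dinh and Nguy\^en gave a criterion for general forms. Call a real $(k,k)$-form at a point {\it Lefschetz for the bidegree $(p,q)$} if it annihilates no non-zero $(p,q)$-form. By \cite[Theorem 1.1]{DN}, the three properties hold if, at every point of $X$, there is a path $\Omega_t$ of real $(k,k)$-forms from $\Omega$ to $\omega^k$ such that
$$\Omega_t\wedge\omega^{2r}\ \text{ is Lefschetz for the bidegree }(p-r,q-r) \eqno(*)$$
for all $t$ and all $0\leq r\leq\min\{p,q\}$. They note that their proof uses only $r\leq 2$. They also ask whether the case $r=0$ of $(*)$ implies the other cases when the forms $\Omega_t$ are strictly positive, and they prove this for $\min\{p,q\}\leq 2$, see \cite[Problem 2.4 and Proposition 2.5]{DN}.

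We replace the path and the conditions $(*)$ with one condition on $\Omega$ itself. Put
$$N_n(p,q):=\sum_{j=0}^{\min\{p,q\}}(-1)^j\binom{n}{p-j}\binom{n}{q-j}.$$
At a point $x$, dividing $\eps_{p,q}\,\alpha\wedge\overline\beta\wedge\Omega$ by a positive volume form gives a Hermitian form on the $(p,q)$-forms at $x$. For $\Omega=\omega^k$ it has $N_n(p,q)$ positive eigenvalues, and we will see that no real form $\Omega$ gives more. When this number is attained, we say that $\Omega$ has {\it maximal index} at $x$ for the bidegree $(p,q)$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\Omega$ be a smooth closed real $(k,k)$-form on $X$, with $k=n-p-q$. Suppose that
\begin{itemize}
\item[\rm(H1)] $\Omega$ has maximal index for the bidegree $(p,q)$ on a dense subset of $X$;
\item[\rm(H2)] at the remaining points, if any, $\Omega$ annihilates no non-zero $(p,q)$-form of the type $\xi\wedge\overline\xi\wedge u$ with $\xi$ a $(1,0)$-form.
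\end{itemize}
Let $0\leq a\leq p$, $0\leq b\leq q$ and $s:=p+q-a-b$. Then, for all K\"ahler forms $\omega,\omega_1,\ldots,\omega_s$ on $X$, the class $\{\Omega\wedge\omega_1\wedge\ldots\wedge\omega_s\}$ satisfies the Hodge-Riemann theorem, the hard Lefschetz theorem and the Lefschetz decomposition for the bidegree $(a,b)$ with respect to $\omega$.
\end{theorem}

The hypotheses involve one bidegree and no K\"ahler form. The conclusion covers all lower bidegrees and all K\"ahler classes. The theorem also applies to classes which have no representative satisfying the hypothesis of \cite{DN}, see Example \ref{e:blowup}.

Neither hypothesis can be omitted. For (H2), see the same example. For (H1), Example \ref{e:torus} gives a closed strictly positive form which is Lefschetz at every point and has just one positive eigenvalue too few, but whose class violates the hard Lefschetz theorem. For constant forms on a torus, (H1) is necessary as well as sufficient for the Hodge-Riemann theorem.

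\begin{corollary}\label{c:main}
The conclusion of Theorem \ref{t:main} holds if $\Omega$ is Lefschetz for the bidegree $(p,q)$ at every point and has maximal index at one point. In particular, it holds if the hypothesis of \cite[Theorem 1.1]{DN} is assumed for $r=0$ only.
\end{corollary}

The main ingredient is Theorem \ref{t:linear}, a statement of linear algebra. It also answers the above question of Dinh and Nguy\^en affirmatively in every bidegree, and without the positivity assumption, see Corollary \ref{c:problem}.

Our second result extends the theorem on products of K\"ahler forms to factors of arbitrary degree.

\begin{theorem}\label{t:main2}
Let $\Omega_1,\ldots,\Omega_m$ be smooth closed real forms on $X$ of bidegrees $(k_j,k_j)$, with $k_1+\cdots+k_m=n-p-q$. Suppose that, at every point, each $\Omega_j$ has maximal index for the bidegrees $(n-k_j-b,b)$ with $0\leq b\leq\min\{p,q\}$. Then the conclusion of Theorem \ref{t:main} holds for $\Omega:=\Omega_1\wedge\ldots\wedge\Omega_m$.
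\end{theorem}

For $p=q=1$, our condition is that of Lorentzian signature, for which the passage from local to global was studied by Ross-Toma \cite{RT}. In higher bidegrees, the method of \cite{DN06,DN} was applied and extended by Xiao \cite{Xiao}, Hu-Xiao \cite{HX} and Li \cite{Li}, and Lin \cite{Lin} developed a corresponding theory of harmonic forms. The recent local-to-global statement in \cite{Li} assumes the pointwise relations at all points and in all the bidegrees $(p-r,q-r)$; compare Remark \ref{r:last}. The other problem in \cite{DN}, on determinants of Griffiths positive matrices, was answered negatively by Chen \cite{Chen}. For results on characteristic classes of ample or nef bundles, which we do not recover, see Lu-Zheng \cite{LuZheng}, Lin \cite{Lin} and Li-Zheng \cite{LiZheng}.

\section{Hodge-Riemann forms and maximal index}\label{s:linear}

This section deals with the linear setting. We show that maximal index is equivalent to the Hodge-Riemann relations, and then study limits of forms of maximal index.

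Let $E$ be an $n$-dimensional complex vector space, whose elements we regard as $(1,0)$-forms on its dual. Put $V^{p,q}:=\bigwedge^pE\otimes\bigwedge^q\overline E$ and $V:=\bigoplus V^{p,q}$. We often omit the sign $\wedge$. A {\it K\"ahler form} is a form $\sum i\xi_j\overline\xi_j$, where $(\xi_j)$ is a basis of $E$. The symbol $\int$ denotes the quotient of an $(n,n)$-form by a fixed positive volume form. If $p<0$ or $q<0$, we set $V^{p,q}:=0$ and $N_n(p,q):=0$. Looking at monomials, one sees that for $c',d'\geq0$
\begin{equation}\label{e:socle}
\gamma\wedge V^{c',d'}\neq 0\quad\text{if}\quad 0\neq\gamma\in V^{c,d},\quad c+c'\leq n,\quad d+d'\leq n.
\end{equation}

Let $\Omega\in V^{k,k}$ be real, $p+q=n-k$, and let $\omega$ be a K\"ahler form. On $V^{p,q}$, set
$$Q_\Omega(\alpha,\beta):=\eps_{p,q}\int\alpha\,\overline\beta\,\Omega,\qquad
P(\Omega,\omega):=\{\alpha\in V^{p,q}:\ \Omega\,\omega\,\alpha=0\}.$$
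The form $\Omega$ is Lefschetz exactly when $Q_\Omega$ is non-degenerate. The space $P(\Omega,\omega)$ is the $Q_\Omega$-orthogonal of $\omega V^{p-1,q-1}$. Since $\eps_{p,q}=-\eps_{p-1,q-1}$, we have
\begin{equation}\label{e:omega}
Q_\Omega(\omega\gamma,\omega\gamma')=-Q_{\Omega\omega^2}(\gamma,\gamma')\quad\text{for}\quad\gamma,\gamma'\in V^{p-1,q-1}.
\end{equation}

\begin{definition}
The form $\Omega$ has {\it maximal index for $(p,q)$} if $Q_\Omega$ has at least $N_n(p,q)$ positive eigenvalues on $V^{p,q}$. The condition is void if $p<0$ or $q<0$.
\end{definition}

This is an open condition, invariant under ${\rm GL}(E)$. By conjugation, it is the same for $(p,q)$ and for $(q,p)$. It holds for $\omega^k$ by the classical linear Hodge-Riemann theorem. Note that we do not require $Q_\Omega$ to be non-degenerate.

\begin{theorem}\label{t:linear}
Let $\Omega\in V^{k,k}$ be real and $p,q\geq0$ with $p+q=n-k$. The following properties are equivalent.
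\begin{itemize}
\item[\rm(1)] $\Omega$ has maximal index for $(p,q)$.
\item[\rm(2)] $Q_\Omega$ is non-degenerate, of signature $\big(N_n(p,q),N_n(p-1,q-1)\big)$.
\item[\rm(3)] For some K\"ahler form $\omega$, $Q_\Omega$ is positive-definite on $P(\Omega,\omega)$.
\item[\rm(4)] For every K\"ahler form $\omega$, $Q_\Omega$ is positive-definite on $P(\Omega,\omega)$ and $V^{p,q}=P(\Omega,\omega)\oplus\omega V^{p-1,q-1}$.
\end{itemize}
When they hold, the product of $\Omega$ with any K\"ahler form and the restriction of $\Omega$ to any complex hyperplane have maximal index for $(p-1,q)$ and for $(p,q-1)$.
\end{theorem}

\begin{corollary}\label{c:problem}
If a path $\Omega_t$ of real $(k,k)$-forms ending at $\omega^k$ satisfies $(*)$ for $r=0$, then it satisfies $(*)$ for all $r$. So the Hodge-Riemann cone of \cite[Definition 2.1]{DN} is the connected component of $\omega^k$ in the set of real Lefschetz forms. It does not depend on $\omega$.
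\end{corollary}

\begin{proof}
The signature of $Q_{\Omega_t}$ is constant, so each $\Omega_t$ has maximal index. By Theorem \ref{t:linear}, applied repeatedly, $\Omega_t\omega^{2r}$ has maximal index for $(p-r,q-r)$, and hence is Lefschetz. The last assertion holds because the set of K\"ahler forms is connected.
\end{proof}

We need some notation for restrictions. Let $\xi\in E$ be non-zero and $H:=\{\xi=0\}$. The algebra of forms on $H$ is $V/(\xi V+\overline\xi V)$, and $\gamma|_H=0$ if and only if $\xi\overline\xi\gamma=0$. Choosing a complement of $\C\xi$ in $E$, we identify this algebra with a subalgebra $W$ of $V$. Then
\begin{equation}\label{e:split}
V^{p,q}=W^{p,q}\oplus\xi W^{p-1,q}\oplus\overline\xi W^{p,q-1}\oplus\xi\overline\xi W^{p-1,q-1}.
\end{equation}
We normalize the volume of $H$ by $\int\gamma|_H=\int i\xi\overline\xi\gamma$. The definition of $\eps_{p,q}$ gives
\begin{equation}\label{e:res}
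Q_\Omega(\xi\alpha,\xi\beta)=Q_{\Omega|_H}(\alpha|_H,\beta|_H)\quad\text{for}\quad\alpha,\beta\in V^{p-1,q},
\end{equation}
and the same identity with $\overline\xi$ and $V^{p,q-1}$. If $\omega=\sum i\xi_j\overline\xi_j$ and $H_j:=\{\xi_j=0\}$, then for $\alpha\in V^{a,b}$ with $a+b=n-k-1$ we have
\begin{equation}\label{e:sum}
Q_{\Omega\omega}(\alpha,\alpha)=\sum_{j=1}^nQ_{\Omega|_{H_j}}(\alpha|_{H_j},\alpha|_{H_j}).
\end{equation}
For a given $\omega$, any hyperplane can be taken as $H_1$. Finally, the definition of $N_n$ and Pascal's rule give, for all integers $p,q$,
\begin{align}
N_n(p,q)+N_n(p-1,q-1)&=\dim V^{p,q},\label{e:N1}\\
N_{n-1}(p-1,q)+N_{n-1}(p,q-1)+\dim W^{p,q}&=N_n(p,q).\label{e:N2}
\end{align}

The next lemma is the key point, and it explains our terminology.

\begin{lemma}\label{l:index}
For every real $\Omega\in V^{k,k}$ and $p+q=n-k$, the form $Q_\Omega$ has at most $N_n(p,q)$ positive eigenvalues on $V^{p,q}$. If equality holds, then $\Omega|_H$ has maximal index for $(p-1,q)$ and for $(p,q-1)$, for every hyperplane $H$.
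\end{lemma}

\begin{proof}
Let $\nu_{p,q}(\Omega)$ be the largest dimension of a subspace of $V^{p,q}$ on which $Q_\Omega\leq0$. It is the number of non-positive eigenvalues. By \eqref{e:N1}, we have to show that $\nu_{p,q}(\Omega)\geq N_n(p-1,q-1)$. We use induction on $p+q$. There is nothing to prove unless $p,q\geq0$ and $p+q\geq1$.

Since $\xi\wedge\xi=0$, the spaces $\xi V^{p-1,q}$ and $\overline\xi V^{p,q-1}$ are $Q_\Omega$-orthogonal. The space $\xi\overline\xi W^{p-1,q-1}$ lies in both, so it is orthogonal to both. Suppose that $Q_{\Omega|_H}\leq0$ on subspaces $S\subset W^{p-1,q}$ and $S'\subset W^{p,q-1}$. By \eqref{e:res}, $Q_\Omega\leq0$ on $\xi S\oplus\overline\xi S'\oplus\xi\overline\xi W^{p-1,q-1}$. The induction hypothesis and \eqref{e:N2} then give
\begin{align*}
\nu_{p,q}(\Omega)&\geq\nu_{p-1,q}(\Omega|_H)+\nu_{p,q-1}(\Omega|_H)+\dim W^{p-1,q-1}\\
&\geq N_{n-1}(p-2,q-1)+N_{n-1}(p-1,q-2)+\dim W^{p-1,q-1}\\
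&=N_n(p-1,q-1).
\end{align*}
If the two ends are equal, both inequalities used for $\Omega|_H$ are equalities.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:linear}.}
Clearly, (2) implies (1) and (4) implies (3). Assume (3) and put $L:=\omega V^{p-1,q-1}$. A vector of $L\cap P(\Omega,\omega)$ is isotropic, hence zero. So $Q_\Omega$ is non-degenerate on $L$ and $V^{p,q}=P(\Omega,\omega)\oplus L$. Thus $Q_\Omega$ is non-degenerate. By \eqref{e:omega}, it has as many negative eigenvalues as $Q_{\Omega\omega^2}$ has positive ones. By Lemma \ref{l:index}, this number is at most $N_n(p-1,q-1)$, and (1) follows from \eqref{e:N1}.

Now assume (1). The assertion on restrictions is in Lemma \ref{l:index}. We prove the assertion on products, together with (2) and (4), by induction on $p+q$, for all $n$ at once. The case $p=q=0$ is clear. Let $\omega$ be any K\"ahler form, and let $(a,b)$ be $(p-1,q)$ or $(p,q-1)$, with $a,b\geq0$.

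\medskip\noindent
{\it Step 1: $\Omega\omega$ is Lefschetz for $(a,b)$.} Here we follow Timorin \cite{Timorin}. Let $\alpha\in V^{a,b}$ satisfy $\Omega\omega\alpha=0$. For every hyperplane $H$, the form $\Omega|_H$ has maximal index for $(a,b)$, and $\alpha|_H\in P(\Omega|_H,\omega|_H)$. By induction, $Q_{\Omega|_H}(\alpha|_H,\alpha|_H)>0$ unless $\alpha|_H=0$. The left side of \eqref{e:sum} is zero, so $\alpha|_H=0$ for all $H$. As the forms $\xi\overline\xi$ span $V^{1,1}$, we get $\alpha=0$ from \eqref{e:socle}.

\medskip\noindent
{\it Step 2: $\Omega\omega$ has maximal index for $(a,b)$.} Choose $\xi$ and $W$ so that $\omega=i\xi\overline\xi+\omega'$, with $\omega'$ a K\"ahler form in $W$. For $0\leq t\leq1$, let $\Omega_t$ be the image of $\Omega$ under the endomorphism of the algebra $V$ which fixes $W$ and multiplies $\xi$ and $\overline\xi$ by $t$. So $\Omega_1=\Omega$ and $\Omega_0=\Omega|_H\in W$. For $t>0$, the form $\Omega_t$ has maximal index, and $Q_{\Omega_t\omega}$ is non-degenerate by Step 1. Its signature is therefore constant for $0<t\leq1$. Since maximal index is an open condition, it suffices to show that $\Omega_0\omega$ has maximal index.

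The form $\Omega_0\omega$ is invariant under $\xi\mapsto e^{i\theta}\xi$. Hence the three spaces
$$\xi W^{a-1,b},\qquad\overline\xi W^{a,b-1},\qquad W^{a,b}\oplus\xi\overline\xi W^{a-1,b-1}$$
are mutually orthogonal for $Q_{\Omega_0\omega}$. On the first two, \eqref{e:res} identifies this Hermitian form with $Q_{\Omega_0\omega'}$, computed on $H$. By induction, it has $N_{n-1}(a-1,b)$ and $N_{n-1}(a,b-1)$ positive eigenvalues there. Write $Q_0$ for $Q_{\Omega|_H}$ on $W^{a,b}$. On the third space, we have
\begin{equation}\label{e:third}
Q_{\Omega_0\omega}(\beta+i\xi\overline\xi\gamma,\beta+i\xi\overline\xi\gamma)=Q_0(\beta,\beta)+2\,{\rm Re}\,Q_0(\beta,\omega'\gamma).
\end{equation}
By (2) and (4) for $\Omega|_H$, there is an orthogonal decomposition $W^{a,b}=W_+\oplus W_-$ such that $Q_0$ is positive-definite on $W_+$ and negative-definite on $W_-$, and $W_-\subset\omega'W^{a-1,b-1}$. For $\beta=\beta_++\beta_-$, choose $\gamma$, depending linearly on $\beta$, with $\omega'\gamma=-\beta_-$. Then \eqref{e:third} equals $Q_0(\beta_+,\beta_+)-Q_0(\beta_-,\beta_-)$, which is positive for $\beta\neq0$. So the third space contributes at least $\dim W^{a,b}$ positive eigenvalues. By \eqref{e:N2}, the total is at least $N_n(a,b)$.

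\medskip\noindent
{\it Step 3: properties {\rm(2)} and {\rm(4)}.} If $p=0$ or $q=0$, then (1) says that $Q_\Omega$ is positive-definite, and we are done. Otherwise, by Step 2 and induction, $Q_{\Omega\omega^2}$ is non-degenerate on $V^{p-1,q-1}$, with $N_n(p-1,q-1)$ positive eigenvalues. By \eqref{e:omega}, $Q_\Omega$ is non-degenerate on $L=\omega V^{p-1,q-1}$, with that many negative eigenvalues. Hence $V^{p,q}=P(\Omega,\omega)\oplus L$. By (1) and \eqref{e:N1}, $Q_\Omega$ has no further non-positive eigenvalue. This gives (2) and (4).
\hfill$\square$

\medskip

The next proposition will be used at the points of $X$ where $\Omega$ degenerates.

\begin{proposition}\label{p:limit}
Let $a,b\geq0$ and let $\Phi\in V^{k,k}$, $k=n-a-b-1$, be a limit of forms of maximal index for $(a+1,b)$. Suppose that the product with $\Phi$ is injective on $V^{a,b}$. Then $\Phi\omega$ has maximal index for $(a,b)$, for every K\"ahler form $\omega$.
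\end{proposition}

\begin{proof}
Let $0\leq c\leq a$, $0\leq d\leq b$ and $s:=n-k-c-d\geq1$. We show by induction on $c+d$ that $\Phi\omega_1\ldots\omega_s$ has maximal index for $(c,d)$, for all K\"ahler forms $\omega_j$. By Theorem \ref{t:linear}, this form is a limit of forms of maximal index. So it is enough to prove that it is Lefschetz.

Suppose that it annihilates $\alpha\in V^{c,d}$. Put $\Psi:=\Phi\omega_1\ldots\omega_{s-1}$ and $\omega:=\omega_s$, and let $H$ be a hyperplane. The form $\Psi|_H$ is a limit of forms of maximal index for $(c,d)$. Hence $Q_{\Psi|_H}$ has at most $N_{n-1}(c-1,d-1)$ negative eigenvalues.

We claim that on $L:=\omega|_H\wedge W^{c-1,d-1}$ it is non-degenerate, with exactly that many negative eigenvalues. This is trivial if $cd=0$. Otherwise, $\Psi\omega^2$ has maximal index for $(c,d-1)$ by induction. Its restriction to $H$ then has maximal index for $(c-1,d-1)$, and the claim follows from Theorem \ref{t:linear} and \eqref{e:omega}.

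Thus $W^{c,d}=L\oplus L^\perp$ and $Q_{\Psi|_H}\geq0$ on $L^\perp$. The latter space contains $\alpha|_H$. As $H$ is arbitrary, \eqref{e:sum} applied to $\Psi$ shows that $\alpha|_H$ is isotropic. By the Cauchy-Schwarz inequality, $\alpha|_H$ is orthogonal to $L^\perp$, and hence to all of $W^{c,d}$. So $(\Psi\alpha)|_H=0$ for every $H$, and $\Psi\alpha\,\omega'=0$ for every K\"ahler form $\omega'$.

In other words, the equation $\Phi\omega_1\ldots\omega_s\alpha=0$ remains true when one $\omega_j$ is replaced by an arbitrary K\"ahler form. We replace them one after another. Products of $s$ K\"ahler forms span $V^{s,s}$, so $\Phi\alpha\wedge V^{s,s}=0$, and $\Phi\alpha=0$ by \eqref{e:socle}. The injectivity hypothesis now gives $\alpha\wedge V^{a-c,b-d}=0$. Hence $\alpha=0$.
\end{proof}

\begin{remark}
By Corollary \ref{c:problem}, the cone of Dinh and Nguy\^en is a connected component of the cone of forms of maximal index. We do not know whether the latter cone is always connected. None of our results depends on this.
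\end{remark}

\section{Products of Hodge-Riemann forms}\label{s:product}

In this section, we prove the linear version of Theorem \ref{t:main2}. Fix an integer $r\geq0$. We say that a real $(k,k)$-form is {\it $r$-maximal} if it has maximal index for all the bidegrees $(n-k-q,q)$ with $0\leq q\leq r$.

\begin{theorem}\label{t:product}
If $\Omega\in V^{k,k}$ and $\Omega'\in V^{l,l}$ are $r$-maximal and $k+l\leq n$, then $\Omega\wedge\Omega'$ is $r$-maximal.
\end{theorem}

For $r=n$, this says that the forms satisfying the Hodge-Riemann relations in all bidegrees are stable under wedge-product. A related fact, concerning polynomials in K\"ahler forms and the bidegree $(1,1)$, is the stability under products of the dually Lorentzian polynomials of Ross-S\"u\ss-Wannerer \cite{RSW}.

We will view $\Omega\wedge\Omega'$ as the restriction of $\Omega\otimes\Omega'$ to the diagonal. The form $\Omega\otimes\Omega'$ is degenerate in general, so we work in a quotient of the exterior algebra.

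Let $M$ be a finite-dimensional bigraded, graded-commutative algebra with a conjugation, such that $M^{p,q}=0$ for $p<0$ or $q<0$. Suppose we are given a real element $\omega\in M^{1,1}$, a real linear form $\int$ on $M^{m,m}$, and a vector space $U$ which acts on $M$ through a linear map $U\to M^{1,0}$. For $p+q\leq m$, put
$$Q_M(\alpha,\beta):=\eps_{p,q}\int\alpha\,\overline\beta\,\omega^{m-p-q}\quad\text{on}\quad M^{p,q}.$$
An operator of square zero is {\it exact} in a given (bi)degree if its kernel and its image coincide there. We call $(M,U)$ {\it admissible of weight $m$} if the following conditions hold.
\begin{itemize}
\item[(A1)] For $p+q\leq m$ and $q\leq r$, $Q_M$ is positive-definite on the orthogonal of $\omega M^{p-1,q-1}$ in $M^{p,q}$.
\item[(A2)] For $0\neq\xi\in U$ and $p+q\leq m-1$, the product with $\xi$ is exact in bidegree $(p,q)$ if $q\leq r$, and the product with $\overline\xi$ is exact there if $q\leq r-1$.
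\end{itemize}

\begin{lemma}\label{l:complex}
Let $\theta,\zeta$ be anticommuting operators of degree $1$ and square zero on a finite-dimensional graded complex vector space $C$. Suppose that $\theta$ is exact in degrees $j$ and $j+1$, and that $\zeta+t\theta$ is exact in degree $j$ for all $t\in\C$. Then $\zeta$ is exact on $C/\theta C$ in degree $j$.
\end{lemma}

\begin{proof}
A class in $K:=H^j(C/\theta C,\zeta)$ is represented by some $x\in C^j$ with $\zeta x=\theta y$, where $y\in C^j$ is unique modulo $\theta C$. Since $\theta\zeta y=0$, we have $\zeta y\in\theta C$. If $x=\theta w+\zeta w'$, we can take $y=-\zeta w$. So $x\mapsto y$ defines an endomorphism of $K$. If $K\neq0$, let $x$ represent an eigenvector, so that $y=\lambda x+\zeta w+\theta w'$ for some $\lambda\in\C$ and $w,w'\in C^{j-1}$. Then $(\zeta-\lambda\theta)(x+\theta w)=0$. Hence $x+\theta w\in(\zeta-\lambda\theta)C$ and the class of $x$ is zero, a contradiction.
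\end{proof}

The next lemma is in the spirit of the descent lemma of Cattani-Kaplan-Schmid \cite{CKS}. Its second step is an algebraic analogue of the $\ddc$-argument of \cite{DN06}.

\begin{lemma}\label{l:descent}
Let $(M,U)$ be admissible of weight $m\geq1$, and let $U=\C\xi\oplus U'$ with $\xi\neq0$. Equip $R:=M/(\xi M+\overline\xi M)$ with the image of $\omega$ and the linear form $\gamma\mapsto\int i\xi\overline\xi\gamma$. Then $(R,U')$ is admissible of weight $m-1$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $0\neq\zeta\in U$ and $z\in M^{p,q}$ with $p+q\leq m-2$ and $q\leq r-1$. We show by induction on $q$ that
\begin{equation}\label{e:dd1}
\xi\overline\zeta z=0\quad\Longrightarrow\quad z\in\xi M+\overline\zeta M.
\end{equation}
This is trivial for $q<0$. By (A2), $\xi z=\overline\zeta z'$ with $z'\in M^{p+1,q-1}$. Then $\xi\overline\zeta z'=0$, so $z'=\xi u+\overline\zeta v$ by induction. It follows that $\xi(z+\overline\zeta u)=0$, and (A2) gives $z+\overline\zeta u\in\xi M$.

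\medskip\noindent
{\it Step 2: condition {\rm(A1)}.} Let $p,q\geq0$, $p+q\leq m-1$ and $q\leq r$. As in \eqref{e:res}, we have $Q_R(z,z')=Q_M(\xi z,\xi z')$ for $z,z'\in M^{p,q}$. Consider the Hermitian form
$$h(u,v):=Q_M(i\xi\overline\xi u,\omega v)\quad\text{on}\quad M^{p,q-1}.$$
If $u$ is in its kernel, then $\xi\overline\xi u\in M^{p+1,q}$ is orthogonal to $\omega M^{p,q-1}$. It is also isotropic, so it vanishes by (A1). By \eqref{e:dd1}, the kernel of $h$ is thus contained in $\xi M+\overline\xi M$.

Let $z\in M^{p,q}$ be $Q_R$-orthogonal to $\omega R^{p-1,q-1}$. The antilinear form $v\mapsto Q_M(\xi z,\omega v)$ on $M^{p,q-1}$ vanishes on multiples of $\xi$ by this assumption, and on multiples of $\overline\xi$ because $\xi^2=0$. It therefore vanishes on the kernel of $h$, and equals $-h(u,\cdot)$ for some $u$. Put $z_1:=z+i\overline\xi u$. Then $\xi z_1$ is orthogonal to $\omega M^{p,q-1}$, so
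$$Q_R(z,z)=Q_M(\xi z_1,\xi z_1)\geq0.$$
If equality holds, then $\xi z_1=0$. In that case $z_1\in\xi M$ by (A2), and $z=0$ in $R$. This proves (A1) for $R$.

\medskip\noindent
{\it Step 3: condition {\rm(A2)}.} Put $M':=M/\xi M$. If $z\in M^{p,q}$ and $\overline\xi z\in\xi M$, then $\xi\overline\xi z=0$, so $z$ lies in the kernel of $Q_R$. Hence, by Step 2,
\begin{equation}\label{e:dd2}
\overline\xi\ \text{ is exact on $M'$ in bidegree $(p,q)$ for $p+q\leq m-1$, $q\leq r$.}
\end{equation}
Now let $0\neq\eta\in U'$ and $p+q\leq m-2$. Suppose first that $q\leq r-1$. By \eqref{e:dd1}, all the operators $\overline\eta+t\overline\xi$ are exact on $M'$ in bidegree $(p,q)$. By \eqref{e:dd2} and Lemma \ref{l:complex}, applied to $C=(M')^{p,\bullet}$, the operator $\overline\eta$ is exact on $R$ in this bidegree.

Suppose next that $q\leq r$. By (A2) and Lemma \ref{l:complex}, applied to $C=M^{\bullet,q}$, the operator $\eta$ is exact on $M'$ in bidegree $(p,q)$. We pass to $R$ by induction on $q$, computing in $M'$. Let $z$ have bidegree $(p,q)$ and satisfy $\eta z=\overline\xi y$, with $y$ of bidegree $(p+1,q-1)$. Then $\overline\xi\eta y=0$, so $\eta y\in\overline\xi M'$ by \eqref{e:dd2}. By induction, $y=\eta w+\overline\xi w'$. It follows that $\eta(z+\overline\xi w)=0$, whence $z\in\eta M'+\overline\xi M'$.
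\end{proof}

\noindent{\bf Proof of Theorem \ref{t:product}.}
Fix a K\"ahler form $\omega$. Put $m_A:=n-k$ and $A:=V/\Ann\Omega$, with the linear form $\gamma\mapsto\int\gamma\Omega$ on $A^{m_A,m_A}$. Define $m_B$ and $B$ from $\Omega'$ in the same way. By Theorem \ref{t:linear}, $\Omega\omega^{m_A-p-q}$ has maximal index for $(p,q)$ whenever $p+q\leq m_A$ and $q\leq r$. In these bidegrees we therefore have
\begin{equation}\label{e:A}
A^{p,q}=V^{p,q}=P^{p,q}\oplus\omega V^{p-1,q-1},\qquad P^{p,q}:=P(\Omega\omega^{m_A-p-q},\omega),
\end{equation}
and $Q_A$ is positive-definite on $P^{p,q}$.

Let $M:=A\otimes B$ be the graded tensor product, with the product linear form and the element $\omega\otimes1+1\otimes\omega$. Let $\xi\in E$ act on $M$ as $\xi\otimes1-1\otimes\xi$. We claim that $(M,E)$ is admissible of weight $m:=m_A+m_B$.

The product with a non-zero $1$-form is exact on $V$. So, by \eqref{e:A}, $(A,E)$ satisfies (A2) in weight $m_A$, and similarly for $B$. If $d_1+d_2\leq m-1$, then $d_1\leq m_A-1$ or $d_2\leq m_B-1$. The K\"unneth formula thus gives (A2) for $M$.

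For (A1), choose orthonormal bases of the spaces $P^{p,q}$ in \eqref{e:A}. Each basis vector $\alpha$ generates in $A$ a string $\alpha,\omega\alpha,\ldots,\omega^s\alpha$, where $s=m_A-\deg\alpha$ and $\omega^{s+1}\alpha=0$. Distinct strings are orthogonal for the pairing $(\gamma,\gamma')\mapsto\int\gamma\overline{\gamma'}\Omega$, which is non-degenerate on each string.

The span of the strings contains every $A^{p,q}$ with $q\leq r$. For $p+q\leq m_A$, this follows from \eqref{e:A}. If $p>m_A$ or $q>m_A$, then $A^{p,q}=0$. In the remaining case, $m_A-p<q\leq r$, so the product with $\Omega\omega^{p+q-m_A}$ maps $V^{m_A-q,m_A-p}$ onto $V^{p+k,q+k}$. Hence $A^{p,q}=\omega^{p+q-m_A}A^{m_A-q,m_A-p}$, and we are back to the first case.

The same holds for $B$. So the spaces $M^{p,q}$ with $q\leq r$ lie in an orthogonal direct sum of modules
$$\C[\omega\otimes1,1\otimes\omega]\cdot(\alpha\otimes\beta)\ \simeq\ H^*(\PP^s\times\PP^t,\C),$$
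where $s=m_A-\deg\alpha$, $t=m_B-\deg\beta$, and $\omega\otimes1$, $1\otimes\omega$ correspond to the hyperplane classes. Since
$$\eps_{p+p',q+q'}=(-1)^{(p+q)(p'+q')}\eps_{p,q}\,\eps_{p',q'},$$
the form $Q_M$ corresponds on each module to the usual Hodge-Riemann form of $\PP^s\times\PP^t$. The classical Hodge-Riemann theorem for this manifold gives (A1), and the claim is proved.

We now apply Lemma \ref{l:descent} $n$ times, along a basis of $E$. The result is an admissible algebra of weight $n-k-l$. The map $\alpha\otimes\beta\mapsto\alpha\beta$, which is the restriction to the diagonal, identifies it with $V/(\Ann\Omega+\Ann\Omega')$. Its distinguished element is $2\omega$, and its linear form is a positive multiple of $\gamma\mapsto\int\gamma\,\Omega\,\Omega'$. For $p+q=n-k-l$ and $q\leq r$, both annihilators vanish in bidegree $(p,q)$ by \eqref{e:A}. So (A1) is exactly property (3) of Theorem \ref{t:linear} for $\Omega\wedge\Omega'$.
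\hfill$\square$

\section{Lefschetz and Hodge-Riemann theorems}\label{s:global}

We return to the manifold $X$ and prove the results stated in the introduction. We write $\Ec^{a,b}$ for the space of smooth $(a,b)$-forms and normalize $\ddc=i\partial\dbar$.

Fix a K\"ahler form $\omega$. Let $\Phi$ be a smooth closed real form of bidegree $(n-a-b,n-a-b)$ which has maximal index for $(a,b)$ on a dense set. Put $Q(\alpha,\beta):=\eps_{a,b}\int_X\alpha\overline\beta\Phi$ on $\Ec^{a,b}$. We have
\begin{equation}\label{e:pos}
Q(\alpha,\alpha)>0\quad\text{if}\quad 0\neq\alpha\in\Ec^{a,b}\quad\text{and}\quad\Phi\,\omega\,\alpha=0.
\end{equation}
Indeed, by Theorem \ref{t:linear}, the integrand is non-negative on the dense set, and hence everywhere. It is positive at the points of that set where $\alpha\neq0$, and there are such points.

As in \cite{DN06,DN}, we look for a pointwise primitive representative of a primitive class. The uniform pointwise estimate used in those papers fails when $\Phi$ degenerates. We rely instead on a symbol computation.

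\begin{proposition}\label{p:ddc}
Suppose that $a,b\geq1$ and that the restriction of $\Psi:=\Phi\wedge\omega$ to every complex tangent hyperplane is Lefschetz for $(a-1,b-1)$. If $f\in\Ec^{a,b}$ is closed and $\{\Psi\wedge f\}=0$, then there is $v\in\Ec^{a-1,b-1}$ such that $\Psi\wedge(f-\ddc v)=0$.
\end{proposition}

\begin{proof}
We use the $L^2$ products given by $\omega$. Let $\sigma$ be the bundle isomorphism from $(n-b+1,n-a+1)$-forms to $(a-1,b-1)$-forms such that $\langle\sigma\gamma,v\rangle=\eps_{a-1,b-1}\int_X\gamma\wedge\overline v$. Define
\begin{align*}
D&:\Ec^{a-1,b-1}\to\Ec^{a-1,b-1},& Dv&:=\sigma(\Psi\wedge\ddc v),\\
G&:\Ec^{a-2,b-1}\oplus\Ec^{a-1,b-2}\to\Ec^{a-1,b-1},& G(u,u')&:=\partial u+\dbar u'.
\end{align*}
By Stokes' formula, $D$ is formally self-adjoint, and $\sigma\gamma$ is orthogonal to the image of $G$ whenever $\gamma$ is closed. In particular, the images of $D$ and $G$ are orthogonal.

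We check that the self-adjoint second order operator $\Delta:=D+GG^*$ is elliptic. Let $D_\xi$ and $G_\xi$ be the symbols of $D$ and $G$ at a non-zero real covector $\xi+\overline\xi$, and put $H:=\{\xi=0\}$. The image of $G_\xi$ consists of the forms $v$ with $v|_H=0$. The kernel of $D_\xi$ consists of those with $(\Psi v)|_H=0$. By hypothesis, these two spaces are equal. As $D_\xi$ is Hermitian, it is invertible on their orthogonal complement. So $D_\xi+G_\xi G_\xi^*$ is invertible.

By the Fredholm alternative \cite[Chapter IV]{Wells}, $\ker\Delta$ consists of smooth forms, and each smooth form orthogonal to it equals $\Delta v$ for some smooth $v$. Let $w\in\ker\Delta$. Since the images of $D$ and $G$ are orthogonal, $Dw=0$, that is, $\Psi\wedge\ddc w=0$. Stokes' formula gives $Q(\ddc w,\ddc w)=0$, so $\ddc w=0$ by \eqref{e:pos}. By the $\ddc$-lemma, $\Psi\wedge f=\ddc g$ for a smooth form $g$. Hence
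$$\langle\sigma(\Psi\wedge f),w\rangle=\eps_{a-1,b-1}\int_Xg\wedge\overline{\ddc w}=0.$$
We can therefore write $\sigma(\Psi\wedge f)=Dv+GG^*v$ with $v$ smooth. Both $\sigma(\Psi\wedge f)$ and $Dv$ are orthogonal to the image of $G$. So $GG^*v=0$, and the result follows.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{t:main}.}
Put $\Phi:=\Omega\omega_1\ldots\omega_s$. By (H1) and Theorem \ref{t:linear}, $\Phi$ has maximal index for $(a,b)$ on a dense set. Moreover, $\Omega$ is Lefschetz on that set, so the property in (H2) holds at every point.

Suppose that $a,b\geq1$, and let $H$ be a tangent hyperplane at a point $x$. In local coordinates, $\Omega(x)$ is a limit of forms of maximal index for $(p,q)$. So $\Omega|_H$ is a limit of forms of maximal index for $(p,q-1)$. The property in (H2) says that the product with $\Omega|_H$ is injective on the $(p-1,q-1)$-forms on $H$. By Proposition \ref{p:limit}, applied on $H$, the form $(\Omega\omega)|_H$ has maximal index for $(p-1,q-1)$. By Theorem \ref{t:linear}, $(\Phi\omega)|_H$ is then Lefschetz for $(a-1,b-1)$. So Proposition \ref{p:ddc} applies: every primitive class has a smooth closed representative $\alpha$ with $\Phi\omega\alpha=0$. When $a=0$ or $b=0$, any representative has this property, for reasons of bidegree. In both cases, \eqref{e:pos} gives the Hodge-Riemann theorem.

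A class annihilated by $\{\Phi\}$ is primitive and isotropic, so it is zero. Since $H^{a,b}(X,\C)$ and $H^{n-b,n-a}(X,\C)$ have the same dimension, the hard Lefschetz theorem follows.

Finally, by Poincar\'e duality, the primitive subspace is the $Q$-orthogonal of $L:=\{\omega\}\smile H^{a-1,b-1}(X,\C)$. A class in $L\cap L^\perp$ is primitive and isotropic, hence zero. So $Q$ is non-degenerate on $L$, and $H^{a,b}(X,\C)=L\oplus L^\perp$.
\hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{c:main} and Theorem \ref{t:main2}.}
The signature of a continuous family of non-degenerate Hermitian forms is locally constant. So, in both situations of the corollary, $\Omega$ has maximal index everywhere. In Theorem \ref{t:main2}, the same is true by Theorem \ref{t:product} with $r=\min\{p,q\}$ and the symmetry between $(p,q)$ and $(q,p)$. In each case Theorem \ref{t:main} applies, with (H2) void.
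\hfill$\square$

\medskip

We end with the examples announced in the introduction.

\begin{example}\label{e:blowup}
Let $\pi:X\to Y$ be the blow-up of a compact K\"ahler manifold along a submanifold of codimension $2$, with exceptional divisor $Z$. Let $\eta$ be the pull-back of a K\"ahler form, and put $\Omega:=\eta^k$ with $1\leq k\leq n-1$. Then (H1) is clear. The form $\eta$ is semi-positive of rank at least $n-1$, so its restriction to a hyperplane $H$ has rank at least $n-2$. By the classical linear Lefschetz theorem, the product with $\eta^k|_H$ is injective on forms of degree $n-2-k=p+q-2$. This is (H2), and Theorem \ref{t:main} applies. For projective manifolds, this example is a simple case of the semismall maps of de Cataldo-Migliorini \cite{dCM}.

However, no form $\Omega'$ in the class $\{\Omega\}$ has maximal index everywhere. In particular, none satisfies the hypothesis of \cite{DN}. Indeed, by Lemma \ref{l:index} applied repeatedly, such a form would restrict to a positive volume form on every tangent $k$-plane. As $\eta|_Z$ has rank $n-2\geq n-1-k$, we would get $\int_Z\Omega'\wedge\eta^{n-1-k}>0$. But this integral equals $\int_Z\eta^{n-1}=0$.

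If instead we blow up a point, with $n\geq3$ and $p=q=1$, then (H1) still holds for $\eta^{n-2}$, but $\{\eta^{n-2}\}$ annihilates the class of $Z$. So (H2) cannot be omitted.
\end{example}

\begin{example}\label{e:torus}
Take $X:=\C^5/(\Z+i\Z)^5$ and $p=q=1$, so that $N_5(1,1)=24$. Put $x_j:=i\,dz_j\wedge d\overline z_j$ and
$$\omega':=x_1+x_2+x_3+x_4,\qquad\Theta:=\tfrac12\,\omega'^2+2(x_1x_2+x_3x_4).$$
We use the known fact that a positive form such as $\Theta$ can have the wrong signature, compare Berndtsson-Sibony \cite[\S9]{BS}. Let $\Theta_\varphi$ be the constant form obtained from $\Theta$ by the rotation of angle $\varphi$ in the variables $(z_2,z_3)$. For a real parameter $t$, define
$$\Omega:=\omega'^3+x_5\wedge\Theta_{\varphi(z_5)},\qquad\varphi(z_5):=t\sin(2\pi\,{\rm Re}\,z_5).$$
This form is closed, since $d\varphi\wedge x_5=0$. At each point, it is unitarily equivalent to $\omega'^3+x_5\Theta$. The latter is a combination of all ten monomials $x_jx_lx_m$ with positive coefficients, so it is strictly positive.

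We compute the signature of $\omega'^3+x_5\Theta$. Its Hermitian form is positive-definite on the span of the twenty forms $dz_j\wedge d\overline z_l$ with $j\neq l$. It is positive on $x_1-x_2$ and on $x_3-x_4$, and negative on $\alpha:=x_1+x_2-x_3-x_4$. It has signature $(1,1)$ on the span of $\omega'$ and $x_5$. These spaces are mutually orthogonal. So $\Omega$ is Lefschetz everywhere, with signature $(23,2)$.

The mean of $\sin\varphi\cos\varphi$ over $X$ is zero. The mean of $\sin^2\varphi$ vanishes for $t=0$ and tends to $1/2$ as $t\to\infty$. We choose $t$ so that it equals $1/4$. The form $\Omega$ is cohomologous to its mean, which is then
$$\omega'^3+x_5\Big(\tfrac52(x_1x_2+x_3x_4)+\tfrac32(x_1x_3+x_2x_4)+(x_1x_4+x_2x_3)\Big).$$
This constant form annihilates $\alpha$, because $\omega'^3\alpha=0$ and $\frac52=\frac32+1$. Thus $\{\Omega\}$ violates the hard Lefschetz theorem.
\end{example}

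\begin{remark}\label{r:last}
Put $h^{p,q}:=\dim H^{p,q}(X,\C)$ and $h_+^{p,q}:=\sum_{j\geq0}(-1)^jh^{p-j,q-j}$. The conclusion of Theorem \ref{t:main} for the classes $\{\Omega\wedge\omega^{2j}\}$ shows that the form $Q$ of $\{\Omega\}$ has signature $(h_+^{p,q},h_+^{p-1,q-1})$. This allows primitive classes to be defined, as in \cite{Li}, by a closed real $(1,1)$-form $\lambda$ which need not be K\"ahler. Indeed, suppose that $p,q\geq1$ and that $\Omega\wedge\lambda^2$ also satisfies (H1) and (H2), for the bidegree $(p-1,q-1)$. Then $Q$ is non-degenerate on $\{\lambda\}\smile H^{p-1,q-1}(X,\C)$, with $h_+^{p-1,q-1}$ negative eigenvalues. It is therefore positive-definite on the orthogonal of this space, which is the kernel of $\{\Omega\wedge\lambda\}$.
\end{remark}

\end{document}
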